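# Melting in Monolayers: Exact Bounds on the Solid Phase and on the Decay of Positional Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The melting curves of monolayers with repulsive interactions $V(r)\propto r^{-n}$ ($n$-OCP monolayers) have so far been obtained from fits and approximate criteria. We derive an explicit, parameter-free coupling $\Gamma_*(n)$ below which the KTHNY stability condition of the solid cannot be met. For $n<2$ it shows that the zero-temperature estimate of Thouless is an exact bound, whatever the anharmonicity and the defects. We also prove, for every $n\ne2$ and every positive temperature, that the Bragg peaks of $N$ particles are at most $N^{1-\eta/2+o(1)}$ with $\eta>0$. In a homogeneous phase with hexagonal symmetry, $\eta$ is given explicitly by the internal energy, and for $n<2$ it is at least the exponent of the harmonic crystal. The curve $\Gamma_*(n)$ and the proof of algebraic decay are the main results.

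## I. Introduction

A two-dimensional solid has no long-range positional order. In the harmonic approximation, its positional correlations decay as a power of the distance [1]. In the KTHNY theory [2], the solid is stable against free dislocations only while its Young's modulus exceeds a universal value. The decay exponent at the first Bragg vector is then at most $1/3$.

Mazars [3] simulated inverse power law monolayers, found good agreement with this theory for $n\le3$, and proposed empirical transition curves $\Gamma_c(n)$. Their analytical derivation was left open. Later simulations refined the order of the fluid/hexatic transition [4,5]. On the analytical side, Thouless [6] inserted the zero-temperature shear modulus in the stability condition and obtained $\Gamma\simeq79$ for $n=1$. Morf [7] corrected this value with a simulated modulus, and Khrapak [8] extended it to other soft potentials with an empirical constant. These are estimates without error control.

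Rigorous results for continuum particles are weaker than the harmonic prediction. Mermin's inequality [9], and its extension to electron layers [10], give only a logarithmic suppression of order. Translation invariance of Gibbs states [11] and logarithmic lower bounds on mean square displacements [12] are known for short-range forces; see Ref. [13] for a review of power laws. Algebraic bounds are classical for lattice spins [14]. To our knowledge, none has been proved for the Bragg peaks of these monolayers.

In this paper we obtain a bound on the hexatic/solid curve (Theorem 1) and an algebraic bound on the Bragg peaks (Theorem 2). The second result assumes no reference lattice, allows all defects, and covers the non-integrable interactions $0<n<2$.

Section II defines the model and describes the method. Section III derives the curve, Section IV proves the algebraic decay, and Section V discusses the results. Two appendices contain the technical estimates.

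## II. Model and methods

We take unit density. The $N=L^2$ particles lie on the torus $\mathbb R^2/L\Lambda_0$, where $\Lambda_0$ is a fixed lattice with cells of unit area. With the coupling $\Gamma$ of Ref. [3], the reduced interaction is $\beta r^{-n}$, where $\beta=\Gamma\pi^{-n/2}$. The periodic potential is

$$v(x)=\frac1{\Gamma_E(n/2)}\int_0^\infty dt\,t^{n/2-1}\Big[\sum_{\xi\in L\Lambda_0}e^{-t|x+\xi|^2}-\mathbf 1_{n<2}\frac{\pi}{tN}\Big],\tag{1}$$

where $\Gamma_E$ is Euler's function. For $n<2$, the last term is the neutralizing background, and $v$ has zero mean.

The Gibbs weight is $e^{-\beta H}/Z$, with $H=\sum_{i<j}v(x_i-x_j)$. The Ewald energy $\mathcal E$ also includes the interaction of each particle with its own images, a constant of order $NL^{-n}$. For $n=2$, $\mathcal E$ is the finite part of its continuation in $n$. We write $E=\langle\mathcal E\rangle/N$.

The triangular lattice has spacing $b$ and first Bragg vector $G$, with $b^2=2/\sqrt3$ and $G^2=8\pi^2/\sqrt3$. Its reduced energy per particle is $M(n)\Gamma$, where

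$$M(n)=3\Big(\frac{\sqrt3}{2\pi}\Big)^{n/2}\zeta(n/2)\,L_{-3}(n/2)$$

and $L_{-3}$ is the Dirichlet series of the nontrivial character modulo 3. In particular, $M(1)=-1.10610$ and $M(3)=0.79851$.

Let $\mathcal F$ be the free energy in units of $k_BT$. The shear and bulk moduli are

$$\mu=\frac1{8N}\sum_{j=1,2}\partial_\tau^2\mathcal F\big(e^{\tau \mathsf A_j}\big)\Big|_{\tau=0},\qquad B=\mathcal A\,\partial_{\mathcal A}^2\mathcal F.$$

Here $\mathcal A$ is the area, and the box is deformed by $e^{\tau\mathsf A_j}$, with $\mathsf A_1=\mathrm{diag}(1,-1)$ and $\mathsf A_2$ the same shear rotated by $45^\circ$. For $n\le2$, the monolayer is incompressible at long wavelengths and one sets $B=\infty$.

To measure the moduli of a single crystal, one may have to fix its orientation. We therefore allow $\mathcal F$ to be computed on any set $\mathcal D$ of positive measure that is fixed in the reduced coordinates of the box. The full ensemble is included.

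The KTHNY stability condition and Bragg exponent [2] are

$$\frac1\mu+\frac1B\le\frac1{2\sqrt3\,\pi},\qquad \eta_G=\frac{G^2}{4\pi}\Big(\frac1\mu+\frac1{\mu+B}\Big)\le\frac13,\tag{2}$$

with positive moduli.

Theorem 1 combines the classical fluctuation formula for elastic constants [15] with bounds on the energy. Theorem 2 adapts the complex rotation of McBryan and Spencer [14]: the particles are displaced by an imaginary, slowly varying elastic field.

## III. The bound on the transition curve as a function of $n$

**Theorem 1.** *The following statements hold for every $N$.*

*(i) Let $0<n\le2$. For every box and every $\mathcal D$,*

$$\mu\le\frac{\Gamma}{4\Gamma_E(n/2)}\qquad\text{and}\qquad\mu\le\frac{n(n-2)M(n)}8\,\Gamma,$$

*the second bound being read as a limit at $n=2$. Condition (2) therefore requires*

$$\Gamma\ \ge\ \Gamma_*(n)=\frac{16\sqrt3\,\pi}{n(n-2)M(n)}\ \ge\ 8\sqrt3\,\pi\,\Gamma_E(n/2).\tag{3}$$

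*(ii) Let $n>2$. Suppose that the box fits a triangular lattice with $N$ sites, and that $\mathcal D$ contains all configurations with one particle within $b/6$ of each site. Condition (2) then requires*

$$\Gamma\ge\Gamma_*(n)=\max_{0<y\le1/9}\frac{4\big[x_*-1-\ln(2\sqrt3/\pi y)\big]}{M(n)\big[3+(1-y)^{-n^2/4}\big]},\tag{4}$$

*where $x_*$ is the positive root of*

$$\frac8{n(n-2)x}+\frac4{4+n(n+2)x}=\frac1{2\sqrt3\,\pi}.$$

*Proof.* For any deformation of the box, $\mathcal F''$ is the mean second derivative of the reduced energy minus a variance [15], plus the ideal gas term if the area changes. We discard the variance.

Direct differentiation gives $\sum_j\partial_\tau^2|e^{\tau\mathsf A_j}r|^{-n}=n(n-2)|r|^{-n}$ at $\tau=0$. For $n>2$, it follows that

$$\sum_j\partial_\tau^2\mathcal E=n(n-2)\,\mathcal E\tag{5}$$

in every configuration.

Define $g_t=N^{-1}\sum'_{i,j,\xi}e^{-t|x_i-x_j+\xi|^2}$, where the prime omits the terms $i=j$, $\xi=0$. By Poisson summation, $g_t-\pi/t+1$ is nonnegative and exponentially small as $t\to0$. Splitting the integral (1) at $t=1$ then shows that $\mathcal E$ continues analytically in $n$, with a simple pole of residue $\pi N$ at $n=2$. For $0<n<2$, the continuation is the energy with background,

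$$\frac{\mathcal E}N=\frac1{2\Gamma_E(n/2)}\int_0^\infty dt\,t^{n/2-1}\Big(g_t-\frac\pi t\Big).\tag{6}$$

Thus Eq. (5) also holds for $n<2$, and its right-hand side becomes $2\pi N$ at $n=2$. We obtain $\mu\le\Gamma/4$ for $n=2$, and

$$\mu\le\mu_B:=\frac{n(n-2)}8\beta E\quad(n\ne2),\qquad B\le B_B:=1+\frac{n(n+2)}4\beta E\quad(n>2).\tag{7}$$

The bound on $B$ uses $\mathcal E\propto\mathcal A^{-n/2}$.

(i) For $n<2$, the coefficient of $E$ in $\mu_B$ is negative, so a lower bound on the energy suffices. Inserting $g_t\ge\max(0,\pi/t-1)$ in Eq. (6) gives

$$\frac{\mathcal E}N\ge-\frac{2\pi^{n/2}}{n(2-n)\Gamma_E(n/2)}.\tag{8}$$

This proves the first bound on $\mu$.

The universal optimality theorem of Ref. [16] states, in particular, that no planar configuration of density one has a lower Gaussian energy per point than the triangular lattice. Applied to $g_t$ for each $t$, it gives $\beta\mathcal E/N\ge M(n)\Gamma$, which proves the second bound. The last inequality in Eq. (3) is Eq. (8) for the lattice itself. The weaker bound in Eq. (3) does not depend on Ref. [16].

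(ii) Equations (2) and (7) imply $\beta E\ge x_*$. The excess entropy is nonpositive, so $N\beta E$ is at most the excess free energy. We bound the latter with the Gibbs variational principle.

In the trial state, the particles are assigned to the sites by a random permutation. Each is uniform in a disk of radius $r_0=b\sqrt y/2$ around its site. The entropy cost per particle is at most $1-\ln(\pi r_0^2)=1+\ln(2\sqrt3/\pi y)$.

Consider two sites at distance $r\ge b$, with a relative displacement of length $s$. The angular average of the potential is

$$r^{-n}\sum_{j\ge0}\Big[\frac{(n/2)_j}{j!}\Big]^2\Big(\frac sr\Big)^{2j}\le r^{-n}\Big(1-\frac{s^2}{b^2}\Big)^{-n^2/4}.$$

The inequality follows term by term from $(n/2+i)^2\le(n^2/4+i)(1+i)$. The right-hand side is convex in $s^2$, which lies in $[0,4r_0^2]$ and has mean $r_0^2$. Hence

$$\beta E\le M(n)\Gamma\,\frac{3+(1-y)^{-n^2/4}}4+1+\ln\frac{2\sqrt3}{\pi y}.$$

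Together with $\beta E\ge x_*$, this gives Eq. (4). ∎

Table I compares the bounds with published values.

| $n$ | 0.71 | 1 | 1.48 | 1.65 | 2 | 3 |
|---|---|---|---|---|---|---|
| Lower bound | 109 | 77.1 (78.7) | 53.9 | 49.5 | 43.5 | 33.7 |
| Hexatic/solid coupling in Ref. [3] | 210 | 124–140 | 113.5 | 98.3 | – | 70.7 |

*Table I. For $n\le2$ the entries are $8\sqrt3\pi\,\Gamma_E(n/2)$, with $\Gamma_*(1)$ in parentheses. For $n=3$ we use $x_*\simeq31.9$ and $y=0.055$. The values for $n=1$ in the last row are earlier results collected in Ref. [3].*

The empirical hexatic/solid curve of Ref. [3] is

$$\ln(\Gamma_c/196)=-0.74-1.45\ln n-0.24\ln^2n+0.529\,n.$$

It was fitted to data with $n\gtrsim0.7$, and Theorem 1 shows that it fails at small $n$. It gives about $780$ at $n=0.1$ and $460$ at $n=0.01$, whereas Eq. (3) requires at least $847$ and $8680$. As $n\to0$, the fit tends to zero, while $\Gamma_*(n)\sim16\sqrt3\pi/n$.

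## IV. Algebraic decay of positional order: statement and analysis

In this section $n\ne2$, and we use the full Gibbs measure. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(L^{-c})$ for every $c$. We write $A\lesssim A'$ when $|A|\le(\ln L)^CA'$ for large $L$, with $C$ independent of $L$.

### A. Local observables and the theorem

Fix $0<k<k'$ and let $\hat\rho_q=\sum_je^{iq\cdot x_j}$. The highest Bragg peak of a configuration is

$$S_{\max}=\max_{k\le|q|\le k'}|\hat\rho_q|^2/N,$$

where $q$ runs over the reciprocal vectors of the box. The maximum is taken before any averaging, so a peak cannot be hidden by rotations of the crystal.

Let $X=\sum_j\delta_{x_j}$. Set $F=X-dx$ for $n<2$ and $F=X$ for $n>2$, and let $U=v*X$ be the potential.

Fix a smooth radial function $\theta\ge0$, supported in the unit disk, with $\int\theta^2=1$. For a small $\delta>0$, put $R=L^\delta$ and $\theta_a(x)=R^{-1}\theta((x-a)/R)$. The local density, potential and energies are

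$$\rho_a=\int\theta_a^2\,dX,\qquad U_a=\mathbf 1_{n<2}\int\theta_a^2\,U\,dx,$$

$$E_a^{(m)}=\frac12\iint_{x\ne y}\theta_a(x)\theta_a(y)\frac{e^{im\varphi}}{|x-y|^n}\,dF(x)\,dF(y),\qquad m=0,\pm2,\pm4,$$

where $\varphi$ is the polar angle of $x-y$.

We call the state *homogeneous and hexagonal* if $E$ converges as $L\to\infty$ and, for all small $\delta>0$ and all $\epsilon>0$, w.o.p.

$$\sup_a\Big(|\rho_a-1|+|U_a|+|E_a^{(0)}-E|+|E_a^{(2)}|+|E_a^{(4)}|\Big)\le\epsilon.\tag{9}$$

This says that a single phase is present and has no twofold or fourfold anisotropy. It is the expected behavior of the fluid, the hexatic and the triangular solid away from coexistence.

**Theorem 2.** *Let $n>0$, $n\ne2$. For every $\varepsilon>0$, w.o.p.*

$$S_{\max}\le N^{1-\min(\eta,2)/2+\varepsilon},\tag{10}$$

*where $\eta$ can be chosen as follows.*

*(a) With no assumption on the state, $\eta=c\,k^2/\Gamma$. Here $c>0$ depends only on $n$, $\Lambda_0$ and an arbitrary positive lower bound $\Gamma_0$ on $\Gamma$.*

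*(b) If the state is homogeneous and hexagonal,*

$$\eta=\frac{k^2}{4\pi}\Big(\frac1{\mu_B}+\frac1{\mu_B+B_B}\Big),\tag{11}$$

*with $\mu_B$ and $B_B$ given by Eq. (7) in the limit $L\to\infty$. For $n<2$ the second term is absent, and $\mu_B=0$ means $\eta=\infty$.*

For $n<2$ we have $M(n)\Gamma\le\beta E\le0$. The upper bound holds because $\langle H\rangle$ decreases with $\beta$ and vanishes at $\beta=0$. Letting $k\uparrow G$ in Eq. (11) then gives

$$\eta\ \ge\ \frac{\Gamma_*(n)}{3\Gamma}.\tag{12}$$

The right-hand side is exactly the exponent of the harmonic crystal. In particular, a homogeneous hexagonal phase with Bragg exponent at most $1/3$ must have $\Gamma\ge\Gamma_*(n)$. This recovers Eq. (3) without using elastic moduli or a restricted ensemble.

### B. Three estimates

Lemmas 1 and 2 are proved in Appendix A, and Lemma 3 in Appendix B.

**Lemma 1.** *W.o.p., all interparticle distances exceed $(\ln L)^{-C}$, so every unit disk contains $\lesssim1$ particles. If $n<2$, then in addition $\int|U|\lesssim1$ over every unit disk, and*

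$$\int\psi\,dF\lesssim s^n\tag{13}$$

*for every smooth $\psi$ supported in a disk of radius $s\ge1$ with $|\nabla^j\psi|\le s^{-j}$ for $j\le2$.*

**Lemma 2.** *W.o.p., $\rho_a$, $|U_a|$ and $|E_a^{(m)}|$ are bounded for all $a$ by a constant that is independent of $\delta$ and of $\Gamma\ge\Gamma_0$.*

Now put $\ell=R^4$. Given a fixed number of points $a_i$, let $\varrho(x)=\ell+\min_i|x-a_i|$. Let $w$ be a smooth periodic vector field with

$$|w|\le C\ln L,\qquad|\nabla^jw|\le C_j\varrho^{-j}\ \ (j\ge1),\qquad\operatorname{div}w=0\ \text{ if }n<2.\tag{14}$$

Let $T_\tau$ move each particle from $x$ to $x+\tau w(x)$, and define

$$h_X(\tau)=\beta H(T_\tau X)-\sum_j\ln\det\big(1+\tau\nabla w(x_j)\big).$$

For a matrix $A$ and $\hat r=(\cos\varphi,\sin\varphi)$, define $c_m(A)$ by

$$n(n+2)(\hat r\cdot A\hat r)^2-n|A\hat r|^2=\sum_{m=0,\pm2,\pm4}c_m(A)e^{im\varphi}.$$

**Lemma 3.** *Suppose that $Y=T_{\tau_0}X$ satisfies the conclusions of Lemma 1 for some real $|\tau_0|\le\ln L$. Then $h_X$ is analytic in the disk $|\tau|\le2\ln L$, and uniformly there*

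$$h_X''(\tau)=\int da\Big[\beta\sum_mc_m(A)E_a^{(m)}+(\rho_a+\beta U_a)\operatorname{tr}A^2\Big]+o(1).\tag{15}$$

*Here $A=\nabla w(a)$, and the local observables are those of $Y$.*

### C. Proof of Theorem 2

We bound high moments of $\hat\rho_q$. Let $\mathcal G$ be the event on which the conclusions of Lemmas 1 and 2 hold, together with Eq. (9) in case (b).

*Step 1: localization.* Let $g$ be the periodized, normalized Gaussian of variance $\ell$. It is an entire function. Put

$$\Psi^\pm(a)=\sum_jg(x_j-a)e^{\pm iq\cdot x_j}.$$

Fix an integer $J$, and signs $s_1,\dots,s_{2J}$ of which $J$ are positive. Then

$$|\hat\rho_q|^{2J}=\int O\,da_1\cdots da_{2J},\qquad O=\prod_i\Psi^{s_i}(a_i).$$

We estimate $\langle O\rangle$ for fixed centers $a_i$. Let $d_i$ be a small fixed fraction of the distance from $a_i$ to the nearest other center. The disks of radius $2d_i$ around the centers are then disjoint and embedded in the torus.

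*Step 2: the displacement.* Fix $\gamma>0$ and $0\le\lambda\le1$, with $\lambda=1$ if $n<2$. For $d\ge4\ell$, choose a smooth nonincreasing function $f(r)$ such that:

- $f$ is constant for $r\le\ell$ and vanishes for $r\ge d$;
- $rf'=-\gamma$ for $2\ell\le r\le d/2$;
- $|f^{(j)}|\le C_j\gamma r^{-j}$ for $j\ge1$.

In polar coordinates with axis $\hat q=q/|q|$, set

$$u_d=f\,\hat q-\lambda\,rf'\sin\varphi\ \hat\varphi.$$

For $d<4\ell$, set $u_d=0$. One has

$$\operatorname{div}u_d=(1-\lambda)f'\cos\varphi,\qquad\operatorname{curl}u_d=-\big[(1+\lambda)f'+\lambda(rf')'\big]\sin\varphi.$$

The field $w(x)=\sum_is_iu_{d_i}(x-a_i)$ satisfies Eq. (14), and its terms have disjoint supports. With $\Sigma=\sum_i\ln(1+d_i/\ell)$,

$$\int(\operatorname{div}w)^2=\pi\gamma^2(1-\lambda)^2\Sigma+O(1),\qquad\int(\operatorname{curl}w)^2=\pi\gamma^2(1+\lambda)^2\Sigma+O(1).$$

*Step 3: its cost.* Let $\mathcal G'$ be the set of $X$ such that $T_{\tau_0}X\in\mathcal G$ for some real $|\tau_0|\le\ln L$. We claim that for $X\in\mathcal G'$ and $|\tau|\le2\ln L$,

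$$\operatorname{Re}h_X''(\tau)\le\bar h:=\pi\kappa\gamma^2\Sigma+\ln L,\tag{16}$$

with a constant $\kappa>0$ that we now determine.

Integration by parts gives $\int\operatorname{tr}A^2=\int(\operatorname{div}w)^2$ and $\int|A|^2=\int[(\operatorname{div}w)^2+(\operatorname{curl}w)^2]$. In case (a), take $\lambda=1$. Lemmas 2 and 3 then give Eq. (16) with $\kappa=C\beta$.

In case (b), insert Eq. (9) in Eq. (15) and use

$$c_0(A)=\frac{n(n+2)}8\big[(\operatorname{tr}A)^2+\operatorname{tr}A^2+|A|^2\big]-\frac n2|A|^2.$$

The result is

$$h_X''=\int\big[\mu_B(\operatorname{curl}w)^2+(\mu_B+B_B)(\operatorname{div}w)^2\big]+O(\epsilon\ln L),$$

where the divergence term is absent for $n<2$. We choose $\epsilon$ small enough, depending on $J$, that the error is below $\frac12\ln L$.

For $n<2$, Eq. (16) follows with $\kappa=4\mu_B$, or with any $\kappa>0$ if $\mu_B=0$. For $n>2$, the choice $\lambda=B_B/(2\mu_B+B_B)$ gives $4/\kappa=1/\mu_B+1/(\mu_B+B_B)$. In all cases we set $\eta=k^2/(\pi\kappa)$, as in the theorem.

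*Step 4: its gain.* Let $X\in\mathcal G'$ and $\tau=\tau'+i\sigma$, with $|\tau'|\le\ln L$ and $0\le\sigma\le1$. At the displaced positions $z_j$,

$$|g(z_j-a_i)|\le e^{|\operatorname{Im}z_j|^2/2\ell}g(\operatorname{Re}z_j-a_i)\le2g(\operatorname{Re}z_j-a_i).$$

Within distance $\ell$ of $a_i$, the field $w$ is constant and $s_i\,q\cdot w\ge k\gamma\ln(1+d_i/\ell)-C$. The particles farther away contribute at most $L^Ce^{-\ell/8}$ to $\Psi^{s_i}(a_i)$. The occupation bound of Lemma 1 therefore gives

$$O(T_\tau X)\lesssim e^{-\sigma k\gamma\Sigma}.\tag{17}$$

*Step 5: the contour shift.* For real $|\tau|\le\ln L$, the map $T_\tau$ is a diffeomorphism. Hence

$$\langle O\rangle=Z^{-1}\int O(T_\tau X)\,e^{-h_X(\tau)}dX,\qquad Z^{-1}\int e^{-h_X(\tau)}dX=1.\tag{18}$$

Multiply the first identity by $e^{-\tau^2}$ and integrate over $|\tau|\le\ln L$. If $X\notin\mathcal G'$, then $T_\tau X\notin\mathcal G$ on the whole interval. Such $X$ contribute at most $CN^{2J}\,\mathbb P(\mathcal G^c)$, which is smaller than every power of $1/L$.

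For each $X\in\mathcal G'$, Cauchy's theorem lets us move the $\tau$ contour to $\operatorname{Im}\tau=1$. Since $h_X$ is real on the real axis, Eq. (16) gives

$$\operatorname{Re}h_X(\tau'+i\sigma)\ge h_X(\tau')-\sigma^2\bar h/2.$$

We now integrate over $X$, using Eq. (17) and the second identity in Eq. (18). The vertical sides contribute at most $L^Ce^{-\ln^2L}$, and the top side contributes $\lesssim e^{\bar h/2-k\gamma\Sigma}$. With $\gamma=k/(\pi\kappa)$,

$$\langle O\rangle\lesssim L^{1/2}\prod_i(1+d_i/\ell)^{-\eta/2}.\tag{19}$$

*Step 6: integration over the centers.* Replace $\eta$ by $\min(\eta,2)$, and link each center to its nearest neighbor, as in Ref. [17]. There are finitely many possible graphs. Apart from ties, which have measure zero, each connected component is a mutual pair with trees attached.

Integrate the leaves one at a time. Each gives a factor $\lesssim N(\ell/L)^{\eta/2}$, and each mutual pair gives $\lesssim N^2(\ell/L)^\eta$. Therefore

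$$\big\langle|\hat\rho_q|^{2J}\big\rangle\lesssim L^{1/2}N^{2J}(\ell/L)^{J\eta},$$

uniformly in $k\le|q|\le k'$.

Take $\delta\le\varepsilon/8$, so that $\ell^\eta\le L^\varepsilon$. Markov's inequality and a sum over the $O(N)$ vectors $q$ show that Eq. (10) fails with probability $\lesssim L^{3-J\varepsilon}$. Since $J$ is arbitrary, the theorem follows. ∎

## V. Discussion and perspectives

Theorem 1 gives a curve with no fitted constant for all $n>0$. It shows that, for $n\le2$, no thermal effect can make the monolayer stiffer in shear than the perfect crystal. Theorem 2 improves the logarithmic suppression of positional order to a power law. Its exponent in Eq. (12) is the harmonic one, so the coefficient cannot be improved if harmonic theory becomes exact as $\Gamma\to\infty$.

The results have definite limits. The curve $\Gamma_*(n)$ bounds the region where a KTHNY solid can exist, but it is not the transition curve. The measured couplings in Table I are about 1.6 to 2.1 times larger, and Eq. (4) loses its strength at large $n$. We do not prove that a solid exists, and we do not locate the fluid/hexatic transition. Theorem 2 excludes $n=2$, and its explicit exponent requires Eq. (9), whereas part (a) is unconditional.

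The difference from the measured couplings is expected to come mainly from the stress variance discarded in Eq. (7), which contains the softening by phonons and bound dislocations [7]. An explicit lower bound on that variance would raise the curve directly.

## Appendix A: Ewald splitting and a priori estimates

The resampling arguments below follow the idea of Thoma's isotropic averaging for Coulomb gases [18]. Related local laws for confined Riesz gases are proved by other means in Ref. [19].

By Eq. (1), $v(x)=L^{-n}v_1(x/L)$, where $v_1$ is real analytic except for the singularity $|x|^{-n}$. Thus $v\ge-CL^{-n}$ and $|\nabla^jv|\le C_j|x|^{-n-j}$, with $|x|$ the distance on the torus. Put $U_i=\sum_{j\ne i}v(x_i-x_j)$.

### 1. Two resampling inequalities

Given all other particles, the conditional density of $x_1,\dots,x_p$ is at most

$$(z/N)^pe^{-\beta W},\qquad W=\sum_{i\le p}U_i-\sum_{i<j\le p}v(x_i-x_j).\tag{A1}$$

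For $n<2$, this holds with $z=1$ by Jensen's inequality, because $v$ has zero mean.

For $n>2$, it holds with $\ln z=C\beta$. To see this, insert the $p$ particles one at a time, each at distance at least $1/3$ from those already present. The allowed region has area at least $N/2$, and the potential has mean at most $C$ on it. Jensen's inequality then bounds each integral from below by $N/z$.

Next, let $n<2$ and let $\omega$ be a bounded probability density. Resample a set $I$ of $p$ particles independently from $\omega$, and call the result $X'$. Jensen's inequality gives

$$e^{-\beta H(X)}\le e^{\beta\Delta_I}\int e^{-\beta H(X')}\prod_{i\in I}\omega(x_i')\,dx_i'.\tag{A2}$$

Here $\Delta_I$ is the mean change of energy. Since $v\ge-CL^{-n}$,

$$\Delta_I\le p\int\omega U-\sum_{i\in I}U_i+\sum_{i<j\in I}v(x_i-x_j)+\binom p2\int\omega\,(v*\omega)+Cp^2L^{-n}.$$

### 2. Proof of Lemma 1

Equation (A1) with $p=1$ gives $\mathbb P(\beta U_i>t)\le ze^{-t}$. So w.o.p. all $U_i\le\ln^2L$. This proves the lemma for $n>2$.

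Let $n<2$ and $\alpha=1-n/2$. By Eq. (8), some particle has $U_i\ge-C$. Summing Eq. (A2) over $i$ with $p=1$, and integrating over $X$, gives

$$\mathbb P\Big(\int\omega U<-K\Big)\le Ne^{-\beta(K-C)}.\tag{A3}$$

Let $v_>$ be the positive Gaussian sum in Eq. (1) restricted to $t>1$, and let $C_>=\int v_>$. Comparing Fourier coefficients gives $v=v_>+\nu*v-C_>/N$. Here $\nu$ is the probability density with transform $\Gamma_E(\alpha,q^2/4)/\Gamma_E(\alpha)$, namely

$$\nu(x)=\frac{\sin\pi\alpha}\pi\int_1^\infty\frac{e^{-|x|^2/s}}{\pi s}\frac{ds}{s(s-1)^\alpha}\le C(1+|x|)^{-2-2\alpha}.$$

With $\bar U=\nu*U$, we have

$$U=\bar U+v_>*X-C_>,\qquad U_i=\bar U(x_i)+\sum_{j\ne i}v_>(x_i-x_j)+O(1).$$

The function $\bar U$ is $CN$-Lipschitz. Applying Eq. (A3) to translates of $\nu$ on a grid of mesh $1/N$ shows that w.o.p. $\bar U\ge-2\ln^2L$ everywhere. Consequently $\sum_{j\ne i}v_>(x_i-x_j)\lesssim1$, which gives the separation of the particles. It also follows that $\bar U(x_i)\lesssim1$.

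At a maximum $y$ of $\bar U$,

$$0\le(-\Delta)^\alpha\bar U(y)=c\,\big[\nu*X(y)-1\big],\qquad c>0.$$

By the decay of $\nu$ and the occupation bound, some particle lies at distance $\lesssim1$ from $y$. Moreover, $\nabla\bar U(y)=0$, and $\nabla^2\bar U\lesssim1$ because $|\nabla^2(\nu*v)|\le C(1+|x|)^{-n-2}$. Hence $\bar U\lesssim1$ everywhere, and the bound on $\int|U|$ follows.

Finally, $\int\psi\,dF=c^{-1}\int U\,(-\Delta)^\alpha\psi$. If $\psi$ is centered at $y$, then

$$|(-\Delta)^\alpha\psi(x)|\le Cs^{-2\alpha}(1+|x-y|/s)^{-2-2\alpha}.$$

Summing over unit cells gives $s^{2-2\alpha}=s^n$, which is Eq. (13). ∎

Applying Eq. (13) in each variable shows that a bounded kernel, smooth on the scale of a box of sides $s$ and $s'$ and supported in it, has a $dF\,dF$ integral $\lesssim(ss')^n$. We call this the *box estimate*.

### 3. Proof of Lemma 2

We work on the event of Lemma 1. Each bound is proved for fixed $a$, and extends to all $a$ through a grid of mesh $1/N$.

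Take $p=\lceil\ln^2L\rceil$. Call a $p$-tuple *separated* if its mutual distances exceed $R^{1/2}$. Define

$$f_i=\theta_a^2(x_i)\,(\beta U_i-\ln z)_+\le\theta_a^2(x_i)\,e^{\beta U_i}/z.$$

By Eq. (A1), the sum of $\prod f_i$ over ordered separated tuples has expectation at most $\exp(C\beta p^2R^{-n/2})\le2$. The particles within $R^{1/2}$ of any point contribute $\lesssim1/R$ to $\sum_if_i$. The sum over tuples is therefore at least $(\sum_if_i-1)_+^p$. By Markov's inequality, w.o.p.

$$\sum_i\theta_a^2(x_i)\,(\beta U_i-\ln z)_+\le4\quad\text{for all }a.\tag{A4}$$

*Case $n>2$.* The particles with $\beta U_i\le1+\ln z$ are a fixed distance apart. The others contribute at most 4 to $\rho_a$. Thus $\rho_a\le C$, and $|E_a^{(m)}|\le\frac12\sum_i\theta_a^2(x_i)U_i\le C$.

*Case $n<2$.* Equation (13) gives $\rho_a=1+o(1)$. It remains to bound the potential and the energies.

Integrating Eq. (A4) over $a$ gives $\sum_i(U_i)_+\le CN$, while $\sum_iU_i\ge-CN$ by Eq. (8). So at least half of the particles have $U_i\ge-C$. They form at least $(N/3)^p$ ordered separated tuples.

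Sum Eq. (A2) over these tuples, with $\omega=\theta_a^2$. For each of them $\Delta_I\le p(U_a+C)$, and every resampled configuration has $\rho_a\le2$. Integration over the old positions gives a factor $N^p$, and the sum of $\prod\omega(x_i')$ over all tuples is at most $2^p$. On the event considered, $U_a<-K$ therefore has probability at most $[6e^{-\beta(K-C)}]^p$. Hence $U_a\ge-C$ w.o.p.

Next we show that

$$\sum_i\theta_a^2(x_i)U_i=2E_a^{(0)}+U_a+o(1).\tag{A5}$$

The error is the $dF\,dF$ integral of

$$\tfrac12\big(\theta_a(x)-\theta_a(y)\big)^2v(x-y)+\theta_a(x)\theta_a(y)\big[v(x-y)-|x-y|^{-n}\big].$$

Decompose the first term dyadically in $s=|x-y|$. The range $s\le1$ contributes $\lesssim R^{-2}$ in absolute value. By the box estimate, each scale $1\le s\le R$ contributes $\lesssim R^{-4}s^{2-n}s^{2n}(R/s)^2\le R^{n-2}$. Each scale $s>R$ contributes $\lesssim R^{-2}s^{-n}(Rs)^n=R^{n-2}$. The second term is smooth on the scale $R$ and of size $R^{-2}L^{-n}$, so it also contributes $o(1)$. This proves Eq. (A5).

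To conclude, write $r=x-y$ and, for $m=0,2,4$,

$$|r|^{-n}e^{im\varphi}=\frac1{\Gamma_E(\frac{n+m}2)}\int_0^\infty dt\,t^{(n+m)/2-1}(r_1+ir_2)^me^{-t|r|^2}.$$

For fixed $t_*$, we have $E_a^{(0)}=P(t_*)+Q(t_*)+O(1)$. Here $P(t_*)$ is the part $t<t_*$ with the diagonal restored, and it is nonnegative by Fourier transformation. The term $Q(t_*)\ge0$ is the particle–particle part with $t>t_*$. The diagonal and background terms are $O(1)$ by Eq. (13).

In particular $E_a^{(0)}\ge-C$. With Eqs. (A4) and (A5), this bounds $U_a$, $E_a^{(0)}$, $P$ and $Q$.

For $m=2,4$, the kernel $t^{m/2}(r_1+ir_2)^me^{-t|r|^2}$ is bounded in modulus by $Ce^{-t|r|^2/2}$. Its Fourier transform is bounded in modulus by $C$ times that of $e^{-2t|r|^2}$. Using the first bound for $t>1$ and the second for $t<1$ gives

$$|E_a^{(m)}|\le C\big[P(2)+Q(1/2)+1\big].$$

Negative $m$ follow by complex conjugation. ∎

## Appendix B: Proof of Lemma 3

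Write $T_\tau X=Y+\zeta\tilde w(Y)$, with $\zeta=\tau-\tau_0$ and $\tilde w=w\circ T_{\tau_0}^{-1}$. The field $\tilde w$ obeys the size bounds of Eq. (14) up to logarithms. It also satisfies $|\nabla\tilde w|\le C/\ell$ and $\nabla\tilde w-\nabla w\lesssim\varrho^{-2}$. Below, $F$ and $U$ refer to $Y$. We repeatedly use $\int\varrho^{-p}\lesssim\ell^{2-p}$ for $p\ge2$.

*The Jacobian.* Its contribution to $h_X''$ is $\sum_j\operatorname{tr}(\nabla w)^2(x_j)$, up to an error $\lesssim1/\ell$. Averaging with $\theta_a^2$ turns this into $\int\rho_a\operatorname{tr}A^2\,da$, with an error $\lesssim R/\ell$.

*Reduction to finitely many orders.* The potential $v(x+\xi)$ is analytic and bounded by $C|x|^{-n}$ for complex $|\xi|\le c|x|$. So $H(Y+\zeta\tilde w)$ is analytic and $\lesssim N^2$ for $|\zeta|\le c\ell$. By Cauchy's estimates, the Taylor terms of order above $2/\delta$ contribute $o(1)$ to the second derivative when $|\zeta|\le3\ln L$. It suffices to compute the second derivative at $\zeta=0$, and to show that each fixed higher derivative there is $O(L^{-c})$ for some $c>0$.

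*The fluctuation term.* Let $s=|x-y|$ and $\delta\tilde w=\tilde w(x)-\tilde w(y)$, so that $\delta\tilde w\lesssim s/(s+\varrho(x))$. The $p$-th derivative of the pair interaction is the kernel

$$K_p=\delta\tilde w^{\otimes p}:\nabla^pv(x-y)\lesssim s^{-n}\big(s+\varrho(x)\big)^{-p}.$$

Each derivative in $x$ costs a factor $1/\min(s,\varrho(x))$ in this bound, and likewise in $y$.

Let $K$ be any kernel with these bounds, for some $p\ge2$, multiplied by $\chi(s)=1$ or $\chi(s)=\min(1,s^2/R^2)$. Then

$$\iint_{x\ne y}K\,dF\,dF\lesssim\ell^{2-p}\sup_{s\ge1}\chi(s)\,s^{-|n-2|}.\tag{B1}$$

For $n>2$, and for the range $s\le1$, this follows by taking absolute values and using Lemma 1.

For $n<2$ and $s\ge1$, decompose dyadically in $s$, $\varrho(x)$ and $\varrho(y)$. Each of the $\lesssim1$ pieces is covered by $O((1+\varrho/s)^2)$ boxes with sides at most $s$. By the box estimate, a piece contributes

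$$\lesssim\chi(s)\,s^{-n}(s+\varrho)^{-p}\,s^{2n}(1+\varrho/s)^2=\chi(s)\,s^{n-2}(s+\varrho)^{2-p}.$$

This proves Eq. (B1), and shows that the orders $p\ge3$ are $\lesssim1/\ell$.

For $p=2$, let $\Theta(x-y)=\int\theta_a(x)\theta_a(y)\,da$. This is a smooth cutoff at $s=2R$, with $\Theta=1+O(s^2/R^2)$. By Eq. (B1) with the second choice of $\chi$, we may replace $K_2$ by $\Theta\,\delta\tilde w^{\otimes2}:\nabla^2|r|^{-n}$. The error is $\lesssim R^{-\min(2,|n-2|)}$.

Inside the integral over $a$, we then replace $\delta\tilde w$ by $Ar$. In absolute value this costs $\lesssim R^3\int\varrho^{-3}\lesssim R^3/\ell=1/R$. Finally,

$$(Ar)^{\otimes2}:\nabla^2|r|^{-n}=|r|^{-n}\sum_mc_m(A)e^{im\varphi},$$

which gives the first term of Eq. (15). The proof is complete for $n>2$.

*The background terms, $n<2$.* Let $(1+\sigma_\zeta)\,dx$ be the image of $dx$ under $x\mapsto x+\zeta\tilde w(x)$, for real $\zeta$. Since $v$ has zero mean, the energy is the fluctuation term above plus

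$$\int(v*\sigma_\zeta)\big(x+\zeta\tilde w(x)\big)\,dF(x)+\frac12\int\sigma_\zeta\,(v*\sigma_\zeta).\tag{B2}$$

The Taylor coefficients of $\sigma_\zeta$ are

$$\sigma_p=\frac{(-1)^p}{p!}\,\partial_{i_1}\cdots\partial_{i_p}\big(\tilde w_{i_1}\cdots\tilde w_{i_p}\big).$$

Because $\operatorname{div}w=0$, they satisfy

$$\sigma_1\lesssim\varrho^{-2},\qquad\sigma_2-\tfrac12\operatorname{tr}(\nabla w)^2\lesssim\varrho^{-3},\qquad\sigma_p\lesssim\varrho^{-p}\quad(p\ge3),$$

and each derivative costs a factor $1/\varrho$.

Cut $\sigma_p$ into dyadic pieces around the centers. Each piece has mass $\lesssim1$, and therefore $\nabla^j(v*\sigma_p)\lesssim\varrho^{-n-j}$. The second term of Eq. (B2) thus has Taylor coefficients $\lesssim\ell^{-n}$.

In the first term, each contribution $\tilde w^{\otimes j}:\nabla^j(v*\sigma_p)$ with $j\ge1$ has an integral $\lesssim1/\ell$. This follows from Eq. (13) applied at each dyadic value of $\varrho$.

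The remaining contributions are $\int\sigma_pU$. By Lemma 1, they are $\lesssim1/\ell$ for $p\ge3$. For $p=2$, the contribution to the second derivative is

$$2\int\sigma_2U=\int U_a\operatorname{tr}A^2\,da+o(1).$$

This is the last term of Eq. (15). ∎
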